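\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\ND{\mathcal{N}}
\def\cF{\mathcal{F}}
\def\cD{\mathcal{D}}
\def\cG{\mathcal{G}}
\def\TV{\operatorname{TV}}
\def\KL{\operatorname{KL}}
\def\tr{\operatorname{tr}}
\def\Var{\operatorname{Var}}
\def\Cov{\operatorname{Cov}}
\def\pen{\operatorname{pen}}
\def\Fr{\mathrm{Fr}}
\def\xx{\mathtt{x}}
\def\tN{\tau_{\mathsf{N}}}
\def\ups{\upsilon}
\def\eps{\varepsilon}
\def\T{\top}

\title{Exact order of the mixed and Gaussian approximations\\ for a marginal posterior with a non-smooth nuisance}
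\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a posterior with sample size $n$, effective target dimension $p$ and full effective dimension $\bar p$. Spokoiny (2023) approximated the marginal of the target by a Gaussian mixture with error $\sqrt{p^3/n}$. For smooth models with $\bar p^2\ll n$, he also approximated it by one Gaussian law on elliptic sets. We find the exact order of both kinds of approximation in total variation. For the mixture, a correction of the weights gives the error $p/\sqrt n$, and without the correction the old rate cannot be improved. For one Gaussian law we remove smoothness in the nuisance, whose prior may now contain any log-concave factor. Under one-point orthogonality, the worst-case error is of order $p/\sqrt n+\sqrt p\,(\bar p/n)^{3/2}$ in the whole range $\bar p\le cn$. A general formula, also with a matching lower bound, covers non-orthogonal models and every degree of smoothness of the nuisance. Without log-concavity the marginal can be bimodal as soon as $\bar p\gg\sqrt n$. The results are applied to the error-in-operator model.
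\end{abstract}

\noindent\emph{AMS Subject Classification:} Primary 62F15. Secondary 62E17, 60E15.

\tableofcontents

\section{Introduction}

Laplace's method replaces a posterior with density proportional to $e^{f(\ups)}$ by the Gaussian law fitted at the mode of $f$. In high dimension its accuracy depends on the sample size $n$ and on the effective dimension $\bar p$ of the parameter. The total variation bound $\sqrt{\bar p^3/n}$ of \cite{S22} was improved to $\bar p/\sqrt n$ in \cite{KGB,K23,KS}, and this order is sharp in general \cite{K23b}. With more derivatives, explicit non-Gaussian approximations reach almost the whole range $\bar p\ll n$ \cite{KK}.

Often $\ups=(x,a)$, and only the target $x$, of effective dimension $p$, is of interest. A finite sample semiparametric Bernstein--von Mises theorem under $\bar p^3\ll n$ is given in \cite{PS}. The starting point of the present paper is \cite{S23}, which has two main results. The first approximates the marginal of $x$ by a mixture of the conditional Laplace approximations given $a$, a construction familiar from \cite{RMC}. Its error is $\sqrt{p^3/n}$, and it assumes nothing about the nuisance. The second replaces the mixture by one Gaussian law on elliptic sets. It needs $f$ to be smooth in all variables and, for a low dimensional target, $\bar p^2\ll n$. That paper asks whether the marginal can be non-Gaussian and multimodal when $\sqrt n\ll\bar p\ll n$.

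\subsubsection*{Motivation 1: non-smooth nuisance priors}
Laplace and Besov priors, total variation penalties and positivity constraints make $f$ non-differentiable in $a$. The posterior of $a$ can then stay far from Gaussian for every $n$; see \cite{BG,Br} for such limits in fixed dimension. In this case there is no full dimensional Gaussian approximation to marginalize. One would still like to know when the target is nearly Gaussian, and how accurately. For generalized linear models with random design and $\bar p\asymp n$, the marginals are in general Gaussian tilts of the prior \cite{SS}.

\subsubsection*{Motivation 2: error-in-operator problem}
Suppose that $x$ is recovered from a noisy image of $Ax$, and the operator $A$ is also observed with noise. The nuisance $A$ has very many entries. Natural prior information about it, such as nonnegativity or sparsity, is not smooth. Given $A$, however, the posterior of $x$ is exactly Gaussian.

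\subsubsection*{Contribution of this paper}
Theorem~\ref{Tmix} shows that a mixture with corrected weights has error $p/\sqrt n$, with no assumption on the nuisance. The weights of \cite{S23} do not achieve this rate (Proposition~\ref{Pmix}).

The main result consists of Theorems~\ref{Tmain} and~\ref{Tlow}. Let the log-posterior contain an arbitrary convex penalty on $a$. Then the worst-case total variation distance from the marginal of $x$ to the Gaussian family is, up to a tail term, of exact order
\begin{equation}\label{rate}
\min\Bigl\{1,\ \frac{p}{\sqrt n}+\omega^3\min\bigl(\sqrt p,\ \tN\,p\bigr)\Bigr\},
\qquad \omega=\varrho+\sqrt{\bar p/n},
\end{equation}
for all $\bar p\le cn$. Here $\varrho$ measures the non-orthogonality of target and nuisance at the mode. The value $\tN\in[0,\infty]$ bounds the third derivative in the nuisance, and $\tN=\infty$ is allowed. So a rough nuisance costs exactly $\omega^3\sqrt p$. For a fixed target dimension and $\varrho=0$, the rate changes at $\bar p\asymp n^{2/3}$. Section~\ref{Scrit} answers the question about multimodality.

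The conditional step uses the log-Sobolev argument of \cite{KGB,K23,KS}, and the new weights are the usual variational lower bound \cite{JGJS}. The passage to one Gaussian law adapts the method of Stein kernels \cite{CFP,Fa}. The rate \eqref{rate}, its lower bound, and the need to correct the weights appear to be new.

Two limitations should be noted. The approximating Gaussian law is defined by averages over the nuisance, and we do not discuss how to compute them. Also, our smoothness conditions bound derivatives in operator norm, as in \cite{KS}, whereas \cite{S23} states them only in radial directions. Proposition~\ref{Pmix} shows that the purely directional condition does not allow any improvement of $\sqrt{p^3/n}$.

\subsection*{Organization of the paper}
Section~\ref{Smarg} contains the general results and Section~\ref{SEiO} the application to the error-in-operator model. The appendix collects concentration bounds, estimates for Gaussian smoothing, and the construction used in the lower bounds.

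\section{Approximation of the marginal}\label{Smarg}

Let $\P_f$ have density proportional to $e^{f(x,a)}$, where $x\in\R^d$ and $a\in\mathsf A\subseteq\R^q$. Write $P_X$ and $\nu$ for the marginals of $x$ and $a$, and $P_a$ for the law of $x$ given $a$. The ambient dimensions $d,q$ are finite but do not enter the upper bounds. The smoothness constant $\tau$ below is typically of order $n^{-1/2}$. We fix a tail level $\xx\ge2$.

The Euclidean norm is $|\cdot|$, and $\|\cdot\|$ is the operator norm of a matrix or tensor. The vector $Z$ is standard normal and independent of everything else, and $\gamma$ is its law. We set $\TV(P,Q)=\sup_B|P(B)-Q(B)|$, and a random vector inside $\TV$ or $\KL$ stands for its law. Positive constants $c,C$ may change from line to line. We fix a smooth function $\chi\colon[0,\infty)\to[0,1]$ equal to $1$ on $[0,2]$ and to $0$ on $[3,\infty)$.

A law has \emph{Poincar\'e constant} $\lambda$ if $\Var g\le\lambda\,\E|\nabla g|^2$ for all locally Lipschitz $g$. We use Pinsker's inequality $\TV\le\sqrt{\KL/2}$ and the following standard fact \cite{BL}. Let $P\propto e^{-V}$, where $V$ takes values in $(-\infty,\infty]$ and $V(z)-\kappa|z|^2/2$ is convex. Then $P$ has Poincar\'e constant $1/\kappa$, and
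\begin{equation}\label{LSI}
\KL(Q\,\|\,P)\le\frac1{2\kappa}\,\E_Q\Bigl|\nabla\log\frac{dQ}{dP}\Bigr|^2 .
\end{equation}

\subsection{A Gaussian mixture with corrected weights}

Suppose that each $f_a=f(\cdot,a)$ is twice continuously differentiable, with maximizer $x_a$ and $F_a=-\nabla^2f_a(x_a)>0$. Fix symmetric matrices $D_a$ with $D_a^2\le F_a$, and define
\[
p_a=\tr(D_a^2F_a^{-1}),\qquad r_a=6\sqrt{p_a}+3\sqrt{\xx},\qquad
\delta_a(u)=f_a(x_a+u)-f_a(x_a)+\tfrac12u^\T F_au .
\]
The next two conditions correspond to the concavity condition and the conditional Fr\'echet condition of \cite{S23}.
\begin{description}
\item[$(\mathcal C_a)$] The function $\delta_a(u)-|D_au|^2/2$ is concave.
\item[$(\mathcal S_a)$] It holds $\tau r_a\le1/2$, and $|\nabla^2\delta_a(u)[v,v]|\le\tau|D_au|\,|D_av|^2$ for all $v$ and all $|D_au|\le r_a$.
\end{description}
With $\gamma_a\sim\ND(0,F_a^{-1})$, define the probability measure
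\begin{equation}\label{weights}
\hat\nu(da)\propto\frac{e^{f_a(x_a)+\beta_a}}{\sqrt{\det F_a}}\,da,
\qquad
\beta_a=\E\bigl[\delta_a(\gamma_a)\ \big|\ |D_a\gamma_a|\le r_a\bigr].
\end{equation}
The weights of \cite{S23} are obtained by setting $\beta_a=0$. The correction is a Gaussian integral over the target only.

\begin{theorem}\label{Tmix}
Suppose $(\mathcal C_a)$ and $(\mathcal S_a)$ for all $a\in\mathsf A$. Then
\[
\TV\Bigl(P_X,\int\ND(x_a,F_a^{-1})\,\hat\nu(da)\Bigr)\le\frac32\,\tau\,\E_\nu p_a+4e^{-\xx}.
\]
\end{theorem}

\begin{proof}
Fix $a$ and put $z=F_a^{1/2}(x-x_a)$, $B=D_aF_a^{-1/2}$ and $R(z)=-\delta_a(F_a^{-1/2}z)$. In these coordinates $P_a\propto e^{-R}\gamma$, $\|B\|\le1$ and $\|B\|_\Fr^2=p_a$. On the convex set $U=\{|Bz|\le r_a\}$, condition $(\mathcal S_a)$ gives
\[
\|\nabla^2R\|\le\tfrac12,\qquad|\nabla R|\le\tfrac\tau2|Bz|^2,\qquad|R|\le\tfrac1{12}|Bz|^2 .
\]
By Lemma~\ref{Ltail}, both $P_a(U^c)$ and $\gamma(U^c)$ are at most $e^{-\xx}$.

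Let $\gamma_U$ and $P_U$ be the laws $\gamma$ and $P_a$ conditioned on $U$. Conditioning on $U$ decreases the moments of $|Bz|$, and $\E|BZ|^4\le3p_a^2$. So \eqref{LSI} with $\kappa=1/2$ gives
\[
\eps_a:=\KL(\gamma_U\,\|\,P_U)\le\E_{\gamma_U}|\nabla R|^2\le\tfrac34\tau^2p_a^2 .
\]
Therefore
\begin{equation}\label{cond}
\TV\bigl(P_a,\ND(x_a,F_a^{-1})\bigr)\le\sqrt{3/8}\;\tau p_a+2e^{-\xx}.
\end{equation}

The same divergence controls the weights. Indeed, $\eps_a=\log\E_{\gamma_U}e^{-R}-\beta_a$, and hence
\[
\int e^{f_a(x)}dx=(2\pi)^{d/2}\,\frac{e^{f_a(x_a)+\beta_a}}{\sqrt{\det F_a}}\cdot\frac{\gamma(U)\,e^{\eps_a}}{P_a(U)} .
\]
Thus $d\hat\nu/d\nu$ is proportional to $h_a=(1-e^{-\xx})e^{-\eps_a}P_a(U)/\gamma(U)\in(0,1]$. This means $\nu\ge(\E_\nu h_a)\,\hat\nu$, so that
\[
\TV(\nu,\hat\nu)\le\E_\nu(1-h_a)\le\E_\nu\min(1,\eps_a)+2e^{-\xx}\le\sqrt{3/4}\;\tau\,\E_\nu p_a+2e^{-\xx}.
\]
Add the $\nu$-average of \eqref{cond} to this bound.
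\end{proof}

The next result shows that the rate is optimal and that both changes to the theorem of \cite{S23} are needed.

\begin{proposition}\label{Pmix}
Let $d=p$ and $\tau(6\sqrt p+3\sqrt\xx)\le1/2$. There are examples with $D_a=F_a=I$ which satisfy $(\mathcal C_a)$ and have the following properties.
\begin{enumerate}
\item[(i)] $(\mathcal S_a)$ holds, and the mixture with $\beta_a=0$ has error at least $c\min(1,\tau p^{3/2})$.
\item[(ii)] The directional condition $|\frac{d^3}{dt^3}f_a(x_a+tu)|\le\tau|u|^3$ holds for all $t,u$, and the error is at least $c\min(1,\tau p^{3/2})$ for any weights.
\item[(iii)] $(\mathcal S_a)$ holds, and the error is at least $c\min(1,\tau p)$ for any weights.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\mathsf A=[-1,1]$, $\eps=c\min(1,\tau p^{3/2})$ and $\psi(x)=1-\chi(6|x|/\sqrt p)$. The function $\psi$ vanishes near $0$ and equals $1$ for $|x|\ge\sqrt p/2$. Also $\|\nabla^j\psi\|\le Cp^{-j/2}$ for $j\le3$.

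(i) Take $f_a(x)=-|x|^2/2$ for $a\le0$, and $f_a(x)=-|x-b|^2/2-\eps\psi(x-b)$ for $a>0$. Both conditions hold if $c$ is small. The uncorrected weights are uniform. The true mass of $\{a>0\}$ is $\zeta/(1+\zeta)$, where $\zeta=\E e^{-\eps\psi(Z)}\le1-c'\eps$. For large $|b|$, the half-space separating $0$ from $b$ detects this difference.

(ii) Take $f_a(x)=-|x|^2/2-R(x)$ with $R(x)=\eps\psi(x)\sin(\sqrt p\,x_1/|x|)$. Then $\|\nabla^2R\|\le C\eps$, which gives concavity. The sine is constant on rays, which gives the directional condition. Every mixture equals $\ND(0,I)$. Since $R$ is odd and $\E|R(Z)|\ge c'\eps$, a vector $X\sim P_X$ satisfies
\[
2\TV(X,Z)\ge\TV(X,-X)=\E|\sinh R(Z)|\big/\E\cosh R(Z)\ge c'\eps .
\]

(iii) Take $f_a(x)=-|x|^2/2+sS(x_1,\dots,x_k)$ with $s=c\min(\tau,1/p)$, and apply Lemma~\ref{Lskew}.
\end{proof}

\subsection{From the mixture to one Gaussian law}

Assuming that the moments exist, define
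\begin{gather*}
\bar x=\E_\nu x_a,\qquad\bar F=\E_\nu F_a,\qquad\Sigma=\bar F^{-1}+\Var_\nu(x_a),\qquad
\diamondsuit=\E_\nu\TV\bigl(P_a,\ND(x_a,F_a^{-1})\bigr),\\
Y=\bar F^{1/2}(x_a-\bar x),\qquad M_a=\bar F^{-1/2}F_a\bar F^{-1/2}-I,\qquad a\sim\nu .
\end{gather*}
The conditional error $\diamondsuit$ can be bounded by \eqref{cond}. The next result needs neither smoothness nor concavity in $a$.

\begin{theorem}\label{Tone}
It holds
\begin{equation}\label{three}
\TV\bigl(P_X,\ND(\bar x,\Sigma)\bigr)\le\diamondsuit+2\,\E\|M_a\|_\Fr+\TV\bigl(Z+Y,\ND(0,I+\Var Y)\bigr).
\end{equation}
If $Y$ has Poincar\'e constant $\lambda$, then the last term is at most $\lambda\,(\E|Y|^2/2)^{1/2}$.
\end{theorem}

\begin{proof}
Replacing each $P_a$ by $\ND(x_a,F_a^{-1})$ costs $\diamondsuit$. Let $\ell_i$ be the eigenvalues of $M_a$. If $\|M_a\|_\Fr\le1/2$, then
\[
\KL\bigl(\ND(0,\bar F^{-1})\,\|\,\ND(0,F_a^{-1})\bigr)=\tfrac12\sum_i\{\ell_i-\log(1+\ell_i)\}\le\tfrac12\|M_a\|_\Fr^2 .
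\]
So in all cases these two laws are within $2\|M_a\|_\Fr$ in total variation. The $\nu$-mixture of $\ND(x_a,\bar F^{-1})$ is the law of $\bar x+\bar F^{-1/2}(Z+Y)$. This proves \eqref{three}. The last claim follows from Lemma~\ref{Lsmooth}.
\end{proof}

\subsection{A general bound for a non-smooth nuisance}

Now let
\[
f(x,a)=f_0(x,a)-\pen(a),
\]
where $\pen\colon\R^q\to(-\infty,\infty]$ is an \emph{arbitrary convex function}. Infinite values describe constraints. Fix a point $\ups^*=(x^*,a^*)$ with $\nabla_xf_0(\ups^*)=0$, for instance the mode of $f$. Write
\[
\cF=-\nabla^2f_0(\ups^*)=\begin{pmatrix}F&K\\K^\T&H\end{pmatrix},\qquad F>0,\quad H>0 .
\]
Fix a symmetric matrix $\cD$ with $\cD^2\le\cF$, and let $D^2$ be the $xx$-block of $\cD^2$. The effective target dimension and the local sets are
\[
p=\tr(D^2F^{-1}),\qquad\Upsilon(r)=\{\ups\colon|\cD(\ups-\ups^*)|\le r\}.
\]
Fix also $\varrho_0<1$ and a radius $\bar r\ge\max(1,\sqrt p)$. We impose three conditions.
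\begin{description}
\item[$(\mathcal F)$] For some $\varrho\le\varrho_0$ and all $y,v$, it holds $|y^\T Kv|\le\varrho\,|Dy|\,|H^{1/2}v|$.
\item[$(\mathcal S)$] The function $f_0$ is $C^3$ near $\Upsilon(3\bar r)$. For all $\ups\in\Upsilon(3\bar r)$, $y\in\R^d$ and $w\in\R^{d+q}$,
\[
|w^\T(\nabla^2f_0(\ups)+\cF)w|\le\tau\,|\cD(\ups-\ups^*)|\,|\cD w|^2,\qquad
|\nabla^3f_0(\ups)[(y,0),w,w]|\le\tau\,|Dy|\,|\cD w|^2 .
\]
\item[$(\mathcal L)$] It holds $\P_f\bigl(\Upsilon(\bar r)^c\bigr)\le e^{-\xx}$.
\end{description}
The case $\varrho=0$ is one-point orthogonality. Condition $(\mathcal L)$ holds with $\bar r=6\sqrt{\bar p}+3\sqrt\xx$ in the setting of \cite{S23}, where $\bar p=\tr(\cD^2\cF^{-1})$. It also holds for any concave $f$ and any convex $\pen$, with $\cD^2=\cF$ and $\bar p=d+q$; see Lemma~\ref{LL}.

Finally, let $\tN$ be a constant such that $\pen\in C^3(\R^q)$ and, for all $v$,
\[
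|\nabla^3\pen(a)[v,v,v]|\le\tN|H^{1/2}v|^3\ \text{ on }\R^q,\qquad
|\nabla^3_{aaa}f_0(\ups)[v,v,v]|\le\tN|H^{1/2}v|^3\ \text{ on }\Upsilon(3\bar r).
\]
If there is no such constant, put $\tN=\infty$.

\begin{theorem}\label{Tmain}
There are $c,C$ depending only on $\varrho_0$ with the following property. Suppose $(\mathcal F)$, $(\mathcal S)$, $(\mathcal L)$ and $\tau\bar r\le c$, and put $\omega=\varrho+\tau\bar r$. Then there is a Gaussian law $\ND(\bar x,\Sigma)$ such that
\begin{equation}\label{main}
\TV\bigl(P_X,\ND(\bar x,\Sigma)\bigr)\le C\Bigl\{\tau p+\omega^3\min\bigl(\sqrt p,\ \tN p\bigr)+e^{-\xx}\Bigr\}.
\end{equation}
It is the law of Theorem~\ref{Tone}, computed for the localized posterior defined in the proof.
\end{theorem}

\begin{proof}
After separate affine changes of $x$ and $a$, we may assume $\ups^*=0$, $F=I$ and $H=I$. Then $\|K\|\le\varrho$ and $(1-\varrho_0)I\le\cF\le2I$. Put $|z|_*=|\cD z|\le\sqrt2|z|$. We identify a target vector $y$ with $(y,0)$. Thus $|y|_*=|Dy|\le|y|$, and $\sum_{i\le d}|e_i|_*^2=p$.

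\emph{Step 1: localization.} On $\Upsilon(3\bar r)$ write $-f_0(z)=l(a)+z^\T\cF z/2+R(z)$. Here $l$ is affine, and $R$ vanishes at $0$ together with its first two derivatives. Let $\tilde R(z)=R(z)\chi(|z|_*/\bar r)$, extended by zero, and define
\[
V(z)=l(a)+\pen(a)+z^\T\cF z/2+\tilde R(z),\qquad\tilde\P\propto e^{-V}.
\]
Integrating the first bound in $(\mathcal S)$ gives $|\nabla R[v]|\le\tau|z|_*^2|v|_*$ and $|R|\le\tau|z|_*^3$. The $j$-th derivative of $\chi(|z|_*/\bar r)$ is at most $C\bar r^{-j}$ in the seminorm $|\cdot|_*$. By the Leibniz rule, for all $z,v,w$ and all target vectors $y$,
\begin{equation}\label{glob}
\begin{gathered}
|\nabla\tilde R[v]|\le C\tau\bar r^2|v|_*,\qquad
|\nabla^2\tilde R[v,w]|\le C\tau\bar r\,|v|_*|w|_*,\\
|\nabla^3\tilde R[y,v,w]|\le C\tau\,|y|_*|v|_*|w|_* .
\end{gathered}
\end{equation}
If $c$ is small, $V-\kappa|z|^2/2$ is convex for $\kappa=(1-\varrho_0)/2$, and $\frac34I\le\nabla^2_{xx}V\le\frac54I$. In particular, $\tilde\P$ has Poincar\'e constant $1/\kappa$.

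The laws $\P_f$ and $\tilde\P$ have proportional densities on $\Upsilon(2\bar r)$. Let $\Delta=\Upsilon(2\bar r)\setminus\Upsilon(\bar r)$ and $g=\min\{1,(|z|_*/\bar r-1)_+\}$. The Poincar\'e inequality gives
\[
\tilde\P(\Upsilon(\bar r))\,\tilde\P(\Upsilon(2\bar r)^c)\le\Var g\le\frac2\kappa\,\tilde\P(\Delta).
\]
By $(\mathcal L)$, we have $\tilde\P(\Delta)/\tilde\P(\Upsilon(\bar r))=\P_f(\Delta)/\P_f(\Upsilon(\bar r))\le2e^{-\xx}$. Hence $\TV(\P_f,\tilde\P)\le Ce^{-\xx}$. It remains to bound the three terms of \eqref{three} for $\tilde\P$. From now on $x_a$, $F_a$ and $\nu$ refer to $\tilde\P$.

\emph{Step 2: the conditional error.} By \eqref{glob}, $|\nabla_xV(x_a+u,a)-F_au|\le C\tau|u|_*^2$. So \eqref{LSI} gives
\[
\KL\bigl(\ND(x_a,F_a^{-1})\,\|\,\tilde P_a\bigr)\le C\tau^2\,\E|\gamma_a|_*^4\le C\tau^2p^2,
\]
and $\diamondsuit\le C\tau p$.

\emph{Step 3: dependence on the nuisance.} The conditional mode solves
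\begin{equation}\label{mode}
x_a+Ka+\nabla_x\tilde R(x_a,a)=0 .
\end{equation}
This equation does not involve $\pen$. It defines a $C^2$ function $a\mapsto x_a$ on all of $\R^q$, and $F_a=I+\nabla_{xx}^2\tilde R(x_a,a)$.

For a target vector $y$, put $y'=F_a^{-1}y$. Then $y'=y-\nabla^2_{xx}\tilde R\,y'$. So \eqref{glob} gives $|y'|_*\le|y|_*+C\tau\bar r|y'|_*$, and hence $|y'|_*\le2|y|_*$. Let $v,w$ be nuisance directions, and write $\hat v=(\partial_vx_a,v)$. Differentiation of \eqref{mode} and of $F_a$ yields
\begin{gather*}
\langle y,\partial_vx_a\rangle=-y'^\T Kv-\nabla^2\tilde R[y',(0,v)],\\
\langle y,\partial_v\partial_wx_a\rangle=-\nabla^3\tilde R[y',\hat v,\hat w],\qquad
y_1^\T(\partial_vF_a)y_2=\nabla^3\tilde R[y_1,y_2,\hat v].
\end{gather*}
By $(\mathcal F)$ and \eqref{glob}, the first identity gives the first bound below. This bound implies $|\hat v|\le C|v|$, and the other two follow:
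\begin{equation}\label{lip}
\begin{gathered}
|\langle y,\partial_vx_a\rangle|\le C\omega|y|_*|v|,\qquad
|\langle y,\partial_v\partial_wx_a\rangle|\le C\tau|y|_*|v||w|,\\
|y_1^\T(\partial_vF_a)y_2|\le C\tau|y_1|_*|y_2|_*|v| .
\end{gathered}
\end{equation}

\emph{Step 4: conclusion.} Apply the Poincar\'e inequality to each entry of $F_a$. By \eqref{lip},
\[
\E\|M_a\|_\Fr^2\le C\tau^2\sum_{i,j}|e_i|_*^2|e_j|_*^2=C\tau^2p^2 .
\]
Next put $\alpha_i=|\bar F^{1/2}e_i|_*$, so that $\sum_i\alpha_i^2\le5p/4$. As a function of $z$, the vector $Y$ satisfies
\[
\|\nabla Y\|\le C\omega,\qquad|\nabla Y_i|\le C\omega\alpha_i,\qquad\|\nabla^2Y_i\|\le C\tau\alpha_i .
\]
Therefore $Y$ has Poincar\'e constant $C\omega^2$, and $\E|Y|^2\le C\omega^2p$. By Theorem~\ref{Tone}, the last term of \eqref{three} is at most $C\omega^3\sqrt p$.

If $\tN<\infty$, then \eqref{glob} and the Leibniz rule give $\|\nabla^3V\|\le C(\tau+\tN)$ everywhere. Lemma~\ref{Lstein} then bounds the same term by $C\omega^2(\tau+\omega\tN)p$. Taking the smaller of the two bounds proves \eqref{main}.
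\end{proof}

\begin{remark}
If $\pen=0$ and the whole tensor $\nabla^3f$ is bounded by $\tau$ in the metric $\cD$, the linear change of the nuisance used in \cite{S23} gives $\varrho=0$ and $\tN\le\tau$. This change is not available for a non-smooth penalty, because it makes the penalty depend on $x$. Theorem~\ref{Tlow} shows that the dependence on $\varrho$ cannot be removed.
\end{remark}

\subsection{Elliptic credible sets}

Theorem~\ref{Tmain} also gives a bound for the Laplace approximation centred at $x^*$. For a linear map $Q$, put $B_Q=QF^{-1}Q^\T/\|QF^{-1}Q^\T\|$, $p_Q=\tr B_Q$ and $v_Q=\|B_Q\|_\Fr$.

\begin{corollary}\label{Cell}
Under the conditions of Theorem~\ref{Tmain}, let $\varrho=0$ and $v_Q\ge2$. Then
\[
\sup_{r>0}\Bigl|\P_f\bigl(|Q(x-x^*)|\le r\bigr)-\P\bigl(|QF^{-1/2}Z|\le r\bigr)\Bigr|
\le C\Bigl\{\tau p+\frac{\tau\bar r\,p_Q}{v_Q}+\frac{\tau^2\bar r^4}{v_Q}+e^{-\xx}\Bigr\}.
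\]
\end{corollary}

For $v_Q^2\asymp p_Q$ this is the bound of \cite{S23} with $\tau p$ in place of $\tau p^{3/2}$. It now holds for any convex penalty on the nuisance.

\begin{proof}
We use the following result of \cite{GNSU}. Let $\xi_i\sim\ND(0,\Sigma_i)$ with $3\|\Sigma_i\|^2\le\|\Sigma_i\|_\Fr^2$ for $i=1,2$, and let $\|\cdot\|_1$ be the nuclear norm. Then
\[
\sup_r\bigl|\P(|\xi_1-b|\le r)-\P(|\xi_2|\le r)\bigr|\le C\bigl(\|\Sigma_1\|_\Fr^{-1}+\|\Sigma_2\|_\Fr^{-1}\bigr)\bigl(\|\Sigma_1-\Sigma_2\|_1+|b|^2\bigr).
\]
Work in the coordinates of the previous proof, with $\|Q\|=1$. As $K=0$, formulas \eqref{glob}--\eqref{lip} give $|\bar x|\le C\tau\bar r^2$ and $\|\Sigma-I\|\le C\omega$. For small $c$, the quoted result applies to $Q\Sigma Q^\T$ and $QQ^\T$. It gives the error $C(\omega p_Q+\tau^2\bar r^4)/v_Q$. Now add \eqref{main}, and use $\omega\le1$ and $v_Q^2\le p_Q$ to get
\[
\omega^3\sqrt p\le\omega^2\bar r\le\omega^2v_Q+\omega^2\bar r^2/v_Q\le(\omega p_Q+\tau^2\bar r^4)/v_Q .\qedhere
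\]
\end{proof}

\subsection{A matching lower bound}

\begin{theorem}\label{Tlow}
Let $p,\bar p$ be integers with $1\le p\le\bar p/3$, and let $2\le\xx\le\bar p$ and $\bar r=6\sqrt{\bar p}+3\sqrt\xx$. Let $\varrho\in[0,\varrho_0]$, $\tN\in[0,\infty]$ and $\tau\bar r\le c_0$, where $c_0$ is small. There is a posterior on $\R^p\times\R^{\bar p-p}$ satisfying the conditions of Theorem~\ref{Tmain} with these parameters and $\cD^2=\cF$, such that every Gaussian law $\cG$ obeys
\[
\TV(P_X,\cG)\ge c\min\Bigl\{1,\ \tau p+\omega^3\min\bigl(\sqrt p,\ \tN p\bigr)\Bigr\}.
\]
\end{theorem}

\begin{proof}
Put $N=\min(\sqrt p,\tN p)$. It suffices to attain the largest of $\tau p$, $\varrho^3N$ and $(\tau\bar r)^3N$, truncated at $1$. Take $k\le p$ and the function $S$ from Lemma~\ref{Lskew}, and regard $\R^k$ as a subspace of $\R^p$. Projection onto $\R^k$ preserves Gaussianity and does not increase $\TV$. In all examples $\ups^*=0$, and $(\mathcal S)$ is checked by bounding the whole third derivative of $f_0$.

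\emph{The term $\tau p$.} Take $\pen=0$ and $f_0=-|\ups|^2/2+sS(x_1,\dots,x_k)$ with $s=c\min(\tau,1/p)$. Conditions $(\mathcal F)$ and $(\mathcal S)$ are immediate, and $(\mathcal L)$ follows from Lemma~\ref{LL}. Lemma~\ref{Lskew} gives the lower bound $c\min(1,\tau p)$.

For the other two terms write $a=(b,\eta)\in\R^k\times\R^{q'}$, where $q'\ge\bar p/3$. For $\theta\in(0,1/2]$ and a function $\psi$ with values in $[0,1]$, set
\[
f_0=-\tfrac12|x-\theta\psi(\eta)b|^2-\tfrac14|b|^2-\tfrac12|\eta|^2,\qquad\pen=\tfrac14|b|^2-sS(b),
\]
where $s=c\min\{\tN,p^{-1/2},(\theta^3p)^{-1}\}$. The penalty is convex, and its third derivative respects the bound $\tN$. Under the posterior, $\eta$ is standard normal, $b\sim\mu_s$ is independent of $\eta$, and $x=Z+\theta\psi(\eta)b$. By Lemma~\ref{Lskew}, the law of $Z+\theta b$ is at distance at least $c\min(1,\theta^3N)$ from every Gaussian law.

For both choices of $\psi$ below, $|\cD\ups|^2\le2|(Z,b,\eta)|^2$. The vector $(Z,b,\eta)$ has a convex potential which vanishes at $0$ and is at least $\frac38|\cdot|^2$. So \eqref{convtail} gives $\P_f(\Upsilon(\bar r)^c)\le2^{\bar p}e^{-3\bar r^2/32}\le e^{-\xx}$, which is $(\mathcal L)$.

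\emph{The term $\varrho^3N$.} Take $\psi\equiv1$ and $\theta=\varrho/2$. Then $f_0$ is quadratic, and $(\mathcal F)$ holds because $H\ge I/2$.

\emph{The term $(\tau\bar r)^3N$.} Take $\psi(\eta)=1-\chi(6|\eta|/\sqrt{q'})$ and $\theta=c\tau\bar r$. Since $\psi$ vanishes near $0$, we have $K=0$. On $\Upsilon(3\bar r)$, the third derivative of $f_0$ in the metric $\cD$ is at most $C\theta/\sqrt{\bar p}\le\tau$.

This example is needed only when $(\tau\bar r)^3N>\tau p$. In that case $\tN>\tau$, so $f_0$ also respects the bound $\tN$. Moreover, $\tau^2\bar r^3>1$, which gives $\tau>\bar r^{-3/2}$ and $\bar r>c_0^{-2}$. The law of $x$ differs from that of $Z+\theta b$ by at most
\[
\P(\psi(\eta)\ne1)\le\P(|\eta|^2\le q'/4)\le e^{-c\bar r^2}.
\]
For small $c_0$ this is negligible compared with $\min(1,\theta^3N)\ge c\tau\ge c\bar r^{-3/2}$.
\end{proof}

\subsection{Critical dimension and multimodality}\label{Scrit}

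Let $\tau\asymp n^{-1/2}$, $\bar r^2\asymp\bar p\le cn$ and $\varrho=0$, and ignore the tail term. For an arbitrary convex penalty, Theorems~\ref{Tmain} and~\ref{Tlow} give the exact order $p/\sqrt n+\sqrt p\,(\bar p/n)^{3/2}$, truncated at $1$. Hence the marginal is asymptotically Gaussian uniformly over the class if and only if
\[
p^2\ll n\qquad\text{and}\qquad p\,\bar p^3\ll n^3 .
\]
The rate $p/\sqrt n$ holds exactly when $\bar p^3\lesssim pn^2$. Beyond that point, it holds exactly when the nuisance has the smoothness $\tN\lesssim n\,\bar p^{-3/2}$.

So a target of fixed dimension is asymptotically Gaussian throughout $\sqrt n\ll\bar p\ll n$, whatever the convex penalty. Without convexity, the multimodality envisaged in \cite{S23} does occur in this very range.

\begin{example}
Let $d=1$, $\theta=c\tau$ and
\[
f_0=-\tfrac12(x-\theta|a|^2)^2-\tfrac12|a|^2,\qquad\pen(a)=-\log\bigl(1+2^{q/2}e^{-|a|^2/2}\bigr).
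\]
Then $\nu=\frac12\ND(0,I)+\frac12\ND(0,I/2)$ and $x=Z+\theta|a|^2$. Take $\cD=\cF=I$, $\bar p=q+1$ and $\bar r=6\sqrt{\bar p}+3\sqrt\xx$, with $\tau\bar r$ small. Condition $(\mathcal F)$ holds with $\varrho=0$. Condition $(\mathcal S)$ holds because $\|\nabla^3f_0\|\le C(\theta+\theta^2\bar r)$ on $\Upsilon(3\bar r)$. Condition $(\mathcal L)$ holds because $|(Z,a)|\le\bar r/2$ with probability at least $1-e^{-\xx}$. Only the convexity of $\pen$ fails.

Within each component of $\nu$, the variance of $\theta|a|^2$ is at most $2\theta^2q$. Therefore
\[
\TV\bigl(P_X,\ \tfrac12\ND(\theta q,1)+\tfrac12\ND(\theta q/2,1)\bigr)\le\theta\sqrt q .
\]
For $\sqrt n\ll\bar p\ll n$, the right-hand side tends to zero and the two modes move infinitely far apart.
\end{example}

\section{The error-in-operator model with a log-concave prior}\label{SEiO}

Given an image $z$ and a pilot operator $\hat A$, consider
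\[
f(x,A)=-\tfrac12|z-Ax|^2-\tfrac{\mu^2}2\|A-\hat A\|_\Fr^2-\tfrac12|Gx|^2-\pen(A).
\]
The penalty is convex, and it is finite exactly on a convex set $\mathsf A$ with nonempty interior. Given $A$, the target is Gaussian with precision $F_A=A^\T A+G^2$ and mean $x_A=F_A^{-1}A^\T z$. We assume a warm start condition: for all $A,A'\in\mathsf A$,
\begin{equation}\label{warm}
nI\le F_A\le2F_{A'},\qquad|x_A|+n^{-1/2}|z-Ax_A|\le\omega\mu .
\end{equation}
Define
\[
p=\sup_{A\in\mathsf A}\max\bigl\{\tr(AF_A^{-1}A^\T),\ n\tr F_A^{-1}\bigr\}\le d .
\]

\begin{theorem}
Suppose \eqref{warm} with $\omega\le1/2$ and $\mu^2n\ge8$. Then, with $\bar x$ and $\Sigma$ as in Theorem~\ref{Tone},
\[
\TV\bigl(P_X,\ND(\bar x,\Sigma)\bigr)\le\frac{12\,p}{\mu\sqrt n}+6\,\omega^3\sqrt p .
\]
\end{theorem}

\begin{proof}
Here $\diamondsuit=0$. For a matrix direction $U$, put
\begin{align*}
g_U&=F_A^{1/2}\partial_Ux_A=F_A^{-1/2}\{U^\T(z-Ax_A)-A^\T Ux_A\},\\
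m_U&=F_A^{-1/2}(\partial_UF_A)F_A^{-1/2}=F_A^{-1/2}(U^\T A+A^\T U)F_A^{-1/2}.
\end{align*}
By \eqref{warm}, $|g_U|\le\omega\mu\|U\|_\Fr$ and $\|m_U\|_\Fr\le2n^{-1/2}\|U\|_\Fr$. Summing over the matrices $U=e_ie_j^\T$ gives
\[
\sum_U|g_U|^2\le\omega^2\mu^2p,\qquad\sum_U\|m_U\|_\Fr^2\le4p^2/n .
\]
Up to a constant, the negative log-density of $\nu$ is
\[
\tfrac{\mu^2}2\|A-\hat A\|_\Fr^2+\pen(A)+\tfrac12\min_x\bigl(|z-Ax|^2+|Gx|^2\bigr)+\tfrac12\log\det F_A .
\]
The second derivatives of the last two terms along $U$ are at least $-|g_U|^2$ and $-\|m_U\|_\Fr^2/2$. So $\nu$ is strongly log-concave with $\kappa=\mu^2/2$, and it has Poincar\'e constant $2/\mu^2$.

Since $F_A/2\le\bar F\le2F_A$, it follows that $Y$ has Poincar\'e constant $4\omega^2$, that $\E|Y|^2\le4\omega^2p$, and that $\E\|M_A\|_\Fr^2\le32p^2/(\mu^2n)$. Apply Theorem~\ref{Tone}.
\end{proof}

The bound of \cite{S23} for this model involves the effective dimension of the operator, which can be as large as the number of its entries. That dimension is absent here, and the prior may be non-smooth. On the other hand, our bound needs $\omega^3\sqrt p$ to be small, while the warm start condition of \cite{S23} only bounds a similar quantity by a constant.

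\appendix

\section{Concentration}

\begin{lemma}\label{Ltail}
Let $P\propto e^{-R}\gamma$, $\|B\|\le1$, $p=\|B\|_\Fr^2$, $r=6\sqrt p+3\sqrt\xx$ and $U=\{|Bz|\le r\}$. Suppose that $R+|Bz|^2/2$ is convex and that $|R|\le|Bz|^2/12$ on $U$. Then $P(U^c)\le e^{-\xx}$ and $\gamma(U^c)\le e^{-\xx}$.
\end{lemma}

\begin{proof}
The argument follows \cite{S22,KS}. Put $s=|Bz|$. Gaussian concentration gives $\gamma(s>t)\le e^{-(t-\sqrt p)^2/2}$ for $t\ge\sqrt p$, which proves the second claim.

By convexity, $R+s^2/2\ge5rs/12$ for $s>r$. So on $U^c$ we have $e^{-R}\le\phi(s):=e^{s^2/2-5rs/12}$. For $t\ge r$, it holds $\phi(t)\gamma(s>t)\le e^{-rt/4}$ and $0\le\phi'(t)\le t\phi(t)$. Integration by parts gives
\[
\int_{U^c}e^{-R}d\gamma\le e^{-r^2/4}+\int_r^\infty te^{-rt/4}dt\le6e^{-r^2/4}.
\]
By Jensen's inequality, $\int_Ue^{-R}d\gamma\ge\gamma(U)e^{-p/12}\ge\frac{35}{36}e^{-r^2/432}$. The ratio of the two bounds is at most $7e^{-2.2\xx}\le e^{-\xx}$.
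\end{proof}

We also need a bound for non-smooth potentials. Let $V$ be convex on $\R^k$ with $V(0)=0$, and let $P\propto e^{-V}$. Then $V(z/2)\le V(z)/2$, so that $\int e^{-V/2}\le2^k\int e^{-V}$. By Markov's inequality,
\begin{equation}\label{convtail}
P(V>t)\le2^ke^{-t/2}.
\end{equation}

\begin{lemma}\label{LL}
Let $\ups^*$ maximize $f$ and let $\cF>0$. Suppose $(\mathcal S)$ with $\bar r=6\sqrt{\bar p}+3\sqrt\xx$ and $\tau\bar r\le1/2$. Then $p\le2\bar p$ and $(\mathcal L)$ holds in each of the following cases:
\begin{enumerate}
\item[(i)] $\pen=0$, the function $f(\ups^*+u)+u^\T(\cF-\cD^2)u/2$ is concave, and $\bar p=\tr(\cD^2\cF^{-1})$;
\item[(ii)] $f$ is concave, $\cD^2=\cF$, and $\bar p=d+q$.
\end{enumerate}
\end{lemma}

\begin{proof}
The bound on $p$ follows from $\cF\le2\operatorname{diag}(F,H)$. Case (i) is Lemma~\ref{Ltail} with $B=\cD\cF^{-1/2}$.

In case (ii), $\nabla_af_0(\ups^*)$ is a subgradient of $\pen$ at $a^*$. Hence $f(\ups^*)-f(\ups)\ge\frac5{12}|\cD(\ups-\ups^*)|^2$ on $\Upsilon(\bar r)$. By concavity, this difference exceeds $5\bar r^2/12$ outside $\Upsilon(\bar r)$. Now apply \eqref{convtail}.
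\end{proof}

\section{Gaussian smoothing}

Let $Y$ be a centred random vector with covariance $\Gamma$, and put
\[
\mathcal K=\KL\bigl(Z+Y\,\|\,\ND(0,I+\Gamma)\bigr).
\]
The first lemma is an anisotropic version of the second order Fisher information bound of Fathi \cite{Fa}. We give a direct proof.

\begin{lemma}\label{Lsmooth}
If $Y$ has Poincar\'e constant $\lambda$, then $\mathcal K\le\lambda^2\tr\Gamma$.
\end{lemma}

\begin{proof}
Put $X=Z+Y$ and $\zeta=\E[Y-\Gamma Z\,|\,X]$. The gradient of the log-density of $X$ is $-\E[Z\,|\,X]$. So the gradient of the log-density ratio is $(I+\Gamma)^{-1}\zeta$. Inequality \eqref{LSI}, applied after whitening, gives
\[
\mathcal K\le\tfrac12\,\E\,\zeta^\T(I+\Gamma)^{-1}\zeta\le\tfrac12\,\E|\zeta|^2 .
\]
We bound $\zeta$ by duality. Let $h$ be a bounded vector field, and put $\bar h(y)=\E h(y+Z)$. Gaussian integration by parts gives
\begin{equation}\label{dual}
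\E\langle\zeta,h(X)\rangle=\E\langle Y,\bar h(Y)\rangle-\sum_{i,j}\Gamma_{ij}\,\E\,\partial_j\bar h_i(Y).
\end{equation}
Also $\nabla^2\bar h_i(y)=\E[h_i(y+Z)(ZZ^\T-I)]$. So Bessel's inequality gives $\|\nabla^2\bar h_i(y)\|_\Fr^2\le2\,\E h_i(y+Z)^2$. With the Poincar\'e inequality this yields
\begin{equation}\label{bessel}
\sum_{i,j}\Var\partial_j\bar h_i(Y)\le2\lambda\,\E|h(X)|^2 .
\end{equation}
The right-hand side of \eqref{dual} equals $\E\langle Y,\rho(Y)\rangle$, where
\[
\rho(y)=\bar h(y)-\E\bar h(Y)-\{\E\nabla\bar h(Y)\}\,y .
\]
The vector $\rho(Y)$ is centred. A second use of the Poincar\'e inequality, together with \eqref{bessel}, gives $\E|\rho(Y)|^2\le2\lambda^2\E|h(X)|^2$. By the Cauchy--Schwarz inequality, $\E|\zeta|^2\le2\lambda^2\tr\Gamma$.
\end{proof}

The second lemma exploits smoothness. It combines the covariance representation of \cite{HS} with derivative bounds as in \cite{MG}, in the spirit of second order Poincar\'e inequalities \cite{Ch}.

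\begin{lemma}\label{Lstein}
Let $\xi$ have density proportional to $e^{-V}$, where $\nabla^2V\ge\kappa I$ and $\|\nabla^3V\|\le L$. Let $Y=g(\xi)$ be centred, with $g\in C^2$ and
\[
\|\nabla g\|\le\omega,\qquad|\nabla g_i|\le\omega\alpha_i,\qquad\|\nabla^2g_i\|\le\tau\alpha_i,\qquad\sum_i\alpha_i^2\le p .
\]
Then $\mathcal K\le C_\kappa\,\omega^4(\tau+L\omega)^2p^2$.
\end{lemma}

\begin{proof}
Let $z_t$ solve $dz_t=-\nabla V(z_t)\,dt+\sqrt2\,dW_t$ with $z_0=z$, and let $P_t$ be the corresponding semigroup. The Jacobian $J_t=\partial z_t/\partial z$ solves $\dot J_t=-\nabla^2V(z_t)J_t$. Hence $\|J_t\|\le e^{-\kappa t}$. For two starting points and the same $W$, Duhamel's formula gives
\[
\|J_t(z)-J_t(z')\|\le L|z-z'|\int_0^te^{-\kappa(t-s)}e^{-2\kappa s}ds\le\frac L\kappa\,e^{-\kappa t}|z-z'| .
\]
Since $\nabla P_tg_i=\E[J_t^\T\nabla g_i(z_t)]$, the vector field $\Xi_i=\int_0^\infty\nabla P_tg_i\,dt$ satisfies $|\Xi_i|\le\omega\alpha_i/\kappa$. Its Lipschitz constant is at most $C_\kappa(\tau+L\omega)\alpha_i$.

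Reversibility gives $\Cov(g_i,\varphi)=\E\langle\Xi_i,\nabla\varphi\rangle$ for Lipschitz $\varphi$. Put $T_{ij}=\langle\Xi_i,\nabla g_j\rangle$. Then $\E T_{ij}=\Gamma_{ij}$, and \eqref{dual} becomes
\[
\E\langle\zeta,h(X)\rangle=\sum_{i,j}\Cov\bigl(T_{ij},\partial_j\bar h_i(Y)\bigr).
\]
The vector $Y$ has Poincar\'e constant $\lambda=\omega^2/\kappa$. So \eqref{bessel} gives $\mathcal K\le\lambda\sum_{i,j}\Var T_{ij}$. Each $T_{ij}$ is Lipschitz with constant $C_\kappa\omega(\tau+L\omega)\alpha_i\alpha_j$. The Poincar\'e inequality for $\xi$ completes the proof.
\end{proof}

\section{Skewed log-concave laws}

\begin{lemma}\label{Lskew}
For every integer $p\ge1$ there are $k\le p$ and a smooth function $S$ on $\R^k$ with the following properties. It vanishes at $0$ together with its first two derivatives, and $\|\nabla^2S\|\le C\sqrt p$, $\|\nabla^3S\|\le C$. Let
\[
b\sim\mu_s\propto\exp\{-|b|^2/2+sS(b)\},\qquad0\le s\le c/\sqrt p .
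\]
Let either $X=b$ and $\theta=1$, or $X=Z+\theta b$ with $0<\theta\le1/2$. If $\eps=\theta^3sp\le1$, then $\TV(X,\cG)\ge c\eps$ for every Gaussian law $\cG$.
\end{lemma}

\begin{proof}
First let $p\ge3$, and put $m=\lfloor p/3\rfloor$ and $k=3m$. By Hoeffding's inequality and a net argument, an $m\times m\times m$ array of random signs has norm at most $C\sqrt m$ with positive probability. So there is a trilinear form $T$ with $\|T\|\le1$ and $cm\le\|T\|_\Fr\le m$. Write $b=(u,v,w)$ and $T(b)=T[u,v,w]$, and set
\[
S(b)=T(b)\,\chi\bigl(|b|/(\Lambda\sqrt m)\bigr),
\]
where $\Lambda$ is a large absolute constant chosen in Step~1. The derivative bounds are clear. We restrict $s$ so that $s\|\nabla^2S\|\le1/4$. Then $\mu_s$ has Poincar\'e constant $4/3$.

Let $J_1,J_2,J_3$ be the maps that change the signs of two of the three blocks. They preserve the laws of $b$ and $X$. In particular, both vectors are centred.

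\emph{Step 1: the third moment.} Put $y=T[\cdot,v,w]$. Integration by parts in $u$ gives
\[
\E T(b)=\E\langle u,y\rangle=s\,\E\langle\nabla_uS,y\rangle .
\]
We have $\nabla_uS=y$ for $|b|\le\Lambda\sqrt m$. Everywhere $|\nabla_uS|+|y|\le C|b|^2$, and $\E|b|^6\le Cm^3$, with $C$ independent of $\Lambda$. Hence
\[
s\bigl(\E|y|^2-Cm^2/\Lambda^2\bigr)\le\E T(b)\le Csm^2 .
\]
The Hessian of the potential of $\mu_s$ is at most $\frac54I$. By the Cram\'er--Rao inequality, each block has conditional covariance at least $\frac45I$ given the other two. Applying this to $v$ and then to $w$ gives $\E|y|^2\ge\frac{16}{25}\|T\|_\Fr^2$. For large $\Lambda$ we obtain $\E T(b)\asymp sm^2$. So the odd function $h=T/m$ satisfies
\[
\E h(X)=\theta^3\,\E T(b)/m\asymp\eps .
\]

\emph{Step 2: asymmetry.} The Poincar\'e inequality, applied to a centred vector valued function $\Phi$ and to $|\Phi|^2$, gives $\|\Phi\|_{L^4}\le C\|\nabla\Phi\|_{L^4}$ under the law of $X$. Here tensors carry the Frobenius norm. By symmetry, $\nabla h(X)$ and $\nabla^2h(X)$ are centred, and $\|\nabla^3h\|_\Fr\le C$. Three applications of the inequality give $\E h(X)^4\le C$.

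The law of $X$ has relative entropy at most $C\eps^2$ with respect to a centred Gaussian law. For $X=b$ this follows from \eqref{LSI} and $|\nabla S|\le C|b|^2$. For $X=Z+\theta b$ it is Lemma~\ref{Lstein} with $g(b)=\theta b$ and $L=Cs$. The squared Hellinger distance is at most the relative entropy. So the densities $\rho_\pm$ of $\pm X$ satisfy $\|\sqrt{\rho_+}-\sqrt{\rho_-}\|_2\le C\eps$. By the Cauchy--Schwarz inequality, used twice,
\[
c\eps^2\le\Bigl(\int h\,(\rho_+-\rho_-)\Bigr)^2\le\int|\rho_+-\rho_-|\int h^2|\rho_+-\rho_-|\le C\eps\,\TV(X,-X).
\]
Thus $\TV(X,-X)\ge c\eps$.

\emph{Step 3: comparison with any Gaussian law.} Let $W\sim\cG=\ND(\mathsf m,\Sigma)$ and $\delta=\TV(X,W)$. We may assume $\Sigma>0$. Invariance of the law of $X$ gives $\TV(W,J_iW)\le2\delta$.

Put $\Delta_i=|\Sigma^{-1/2}(\mathsf m-J_i\mathsf m)|$. If $\Delta_i>0$, consider the half-space
\[
\{x\colon\langle\Sigma^{-1}(\mathsf m-J_i\mathsf m),\,x-J_i\mathsf m\rangle>0\}.
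\]
It has probability $1/2$ for $J_iW$ and probability $\P(Z_1\le\Delta_i)$ for $W$. Hence $\P(|Z_1|\le\Delta_i)\le4\delta$. Since $J_1+J_2+J_3=-I$, we have $4\mathsf m=\sum_i(\mathsf m-J_i\mathsf m)$, and so $|\Sigma^{-1/2}\mathsf m|\le\max_i\Delta_i$. Therefore
\[
\TV(W,-W)=\P\bigl(|Z_1|\le|\Sigma^{-1/2}\mathsf m|\bigr)\le4\delta .
\]
It follows that $\TV(X,-X)\le6\delta$, and Step~2 gives $\delta\ge c\eps$.

\emph{The case $p\le2$.} Take $k=1$ and $S(b)=b^3\chi(|b|/\Lambda)$, with $\Lambda$ so large that $\E S'''(Z)\ge5$. The third cumulant of $\mu_s$ is $s\,\E S'''(Z)+O(s^2)$. Near $(s,t)=(0,0)$, the phase $\phi_s(t)=\arg\E e^{itb}$ is smooth, odd in $t$, and zero at $s=0$. So for small $s$ and $t$,
\[
|\phi_s(2t)-2\phi_s(t)|\asymp s|t|^3 .
\]
Fix a small absolute $t_0>0$. At $t=t_0$ and $t=2t_0$, the characteristic function of $X$ has modulus at least $1/2$ and phase $\phi_s(\theta t)$. It differs from the characteristic function of $\cG$ by at most $2\TV(X,\cG)$, and the phase of the latter is linear. Hence $s\theta^3t_0^3\le C\,\TV(X,\cG)$.
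\end{proof}

\end{document}
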